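\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cost}{\mathcal{C}^p}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Vor}{\operatorname{Vor}}
\newcommand{\eps}{\varepsilon}

\title[Sharp asymptotics for bipartite spanning trees]{Sharp Asymptotics for Minimum Spanning Trees on Random Euclidean Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Minimum spanning tree, maximum degree, Voronoi cells, central limit theorem}

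\begin{document}

\begin{abstract}
We study the minimum spanning tree of the complete bipartite graph on $n$ random red and blue points in $[0,1]^d$. For uniform points, Correddu and Trevisan showed that its maximum degree has order $\log n$. We prove that for $d\ge2$ it equals $\gamma\log n+\Theta((\log n)^{(d-1)/(d+1)})$, and we identify $\gamma$. If $\theta\le1$ is the ratio of the two sample sizes, then $\gamma=1/\log(1+2^d\theta)$ whenever $d\le4$ or $\theta=1$. In every dimension $d\ge5$ this formula fails for small $\theta$, because the largest degrees move to the boundary. For the total cost with weights $|x-y|^p$ we prove a strong law, with a series for the limit, and a central limit theorem. Both hold for all $d\ge1$ and all $p>0$, and the two colours may have different densities, bounded above and below.
\end{abstract}
\maketitle

\section{Introduction}

A minimum spanning tree (MST) of a weighted graph is a cheapest set of edges that connects all the vertices. Since it can be built greedily, its random versions can be analysed much more precisely than those of most optimization problems. For independent uniform weights, the cost tends to $\zeta(3)$ on the complete graph \cite{Fr} and to $2\zeta(3)$ on the balanced complete bipartite graph \cite{FM}.

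In the Euclidean model, the vertices are $n$ independent uniform points of $[0,1]^d$ and the weights are $|x-y|^p$. The cost divided by $n^{1-p/d}$ converges, by Steele \cite{St} for $p<d$ and by Aldous and Steele \cite{AS} and Yukich \cite{Yu} for the other exponents. Avram and Bertsimas \cite{AB} expressed the limit as a series when $p<d$. Gaussian fluctuations were established by Kesten and Lee \cite{KL} and, in the plane, by Alexander \cite{Al}.

Here we consider the bipartite model, in which points are red or blue and every edge must join the two colours. Many bipartite problems, such as matching and the travelling salesperson problem, are treated in \cite{BB,GT,DMT}, but the graphs considered there have bounded degrees. The bipartite MST does not. Correddu and Trevisan \cite{CT} proved that, for uniform points, its maximum degree lies between $C^{-1}\log n$ and $C\log n$ with high probability. They also proved that the expected cost divided by $n^{1-p/d}$ converges for $p<d$, with almost sure convergence if in addition $d\ge3$ or $p<d/2$. They asked about convergence and a series representation for $p\ge d$, conjectured the form of the limit when the colours have different densities, and raised the question of a central limit theorem. We sharpen their degree estimate to a two-term asymptotic and answer these questions.

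\subsection*{Main results}
Throughout, $R^n=(X_i)_{i=1}^{n_R}$ and $B^n=(Y_i)_{i=1}^{n_B}$ are jointly independent points of $[0,1]^d$, with
\[ n_R+n_B=n,\qquad n_R/n\to\alpha_R\in(0,1),\qquad \alpha_B=1-\alpha_R.\]
The $X_i$ have density $f_R$ and the $Y_i$ have density $f_B$. Both densities are measurable and bounded away from $0$ and $\infty$ on the cube. We write $T^n$ for the bipartite MST, which is almost surely unique and does not depend on $p$. Its maximum degree is $\Delta(T^n)$ and its cost is
\[ \Cost(R^n,B^n)=\sum_{\{X_i,Y_j\}\in T^n}|X_i-Y_j|^p.\]

The maximum degree is governed by a shape optimization problem. The \emph{flower} of a compact set $K\subseteq\R^d$ with respect to $x$ is
\[ F(x,K)=\{z\in\R^d: |z-y|<|x-y|\text{ for some }y\in K\}.\]
This is the region that must be empty for $K$ to lie in the Voronoi cell of $x$. Near a face of codimension $j$, the cube looks like $H_j=[0,\infty)^j\times\R^{d-j}$. With $|\cdot|$ denoting volume, set
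\[ \kappa_j=\inf\Big\{\frac{|F(x,K)\cap H_j|}{|K|}: x\in H_j,\ K\subseteq H_j\text{ compact},\ |K|>0\Big\}\]
and
\begin{equation}\label{eq:gamma}
\gamma(d,\theta)=\max_{0\le j<d}\ \frac{1-j/d}{\log(1+\kappa_j\theta)},\qquad 0<\theta\le1.
\end{equation}

\begin{theorem}\label{thm:degree}
Let $f_R=f_B=1$ and $\theta_n=\min\{n_R/n_B,n_B/n_R\}$. If $d\ge2$, there is $C=C(d,\alpha_R)>1$ such that
\[ \lim_{n\to\infty}P\Big(C^{-1}\le\frac{\Delta(T^n)-\gamma(d,\theta_n)\log n}{(\log n)^{(d-1)/(d+1)}}\le C\Big)=1.\]
If $d=1$, the sequence $\Delta(T^n)-\gamma(1,\theta_n)(\log n+\log\log n)$ is tight. In particular, for every $d\ge1$, $\Delta(T^n)/\log n\to\gamma(d,\lim_n\theta_n)$ in probability.
\end{theorem}

We shall see that $\kappa_0=2^d$. The next statement determines the dimensions in which the interior of the cube always wins in \eqref{eq:gamma}.

\begin{proposition}\label{prop:gamma}
If $d\le4$, or if $\theta=1$, then
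\[ \gamma(d,\theta)=\frac1{\log(1+2^d\theta)}.\]
For every $d\ge5$ and all sufficiently small $\theta$, the left-hand side is strictly larger.
\end{proposition}

We turn to the cost. Let $D(A,t)$ be the set of points at distance at most $t$ from $A$, so that $D(x,t)$ is a closed ball and $D(\emptyset,t)=\emptyset$. For $k_R,k_B\ge0$ with $k=k_R+k_B\ge1$, let $\Theta(k_R,k_B)$ be the set of tuples $(x_1,\dots,x_{k_R},y_1,\dots,y_{k_B})$ of points of $\R^d$ that are connected by the edges $\{x_i,y_j\}$ of length at most $1$. We integrate translation invariant functions over this set by fixing any one point at the origin and using Lebesgue measure for the other $k-1$. For $a,b>0$ put $\Phi_{a,b}=a|D(\{y_j\}_j,1)|+b|D(\{x_i\}_i,1)|$ and
\begin{equation}\label{eq:beta}
\beta_p(a,b)=\frac pd\sum_{\substack{k_R,k_B\ge0\\ k=k_R+k_B\ge1}}\frac{a^{k_R}b^{k_B}}{k_R!\,k_B!}\,\Gamma\Big(k-1+\frac pd\Big)\int_{\Theta(k_R,k_B)}\Phi_{a,b}^{-(k-1+p/d)}.
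\end{equation}

\begin{theorem}\label{thm:lln}
For every $d\ge1$ and every $p>0$,
\[ \lim_{n\to\infty}\frac{\Cost(R^n,B^n)}{n^{1-p/d}}=\int_{[0,1]^d}\beta_p\big(\alpha_Rf_R(x),\alpha_Bf_B(x)\big)\,dx\in(0,\infty).\]
The convergence holds in $L^q$ for every $q<\infty$, and it is complete, hence almost sure.
\end{theorem}

This proves the conjecture of \cite{CT}, for all $p$ and with no regularity of the densities, after a correction to the series. The series printed in the arXiv version of \cite{CT} has $k/d$ in place of $k-1+p/d$ and omits the terms with $k=1$. As printed it is proportional to $p$, whereas the limit tends to $1$ as $p\to0$.

\begin{theorem}\label{thm:clt}
For every $d\ge1$ and every $p>0$, the limit
\[ \sigma^2=\lim_{n\to\infty}\frac{\Var\Cost(R^n,B^n)}{n^{1-2p/d}}\]
exists and belongs to $(0,\infty)$. Moreover,
\[ \frac{\Cost(R^n,B^n)-\EE\,\Cost(R^n,B^n)}{n^{1/2-p/d}}\longrightarrow\mathcal N(0,\sigma^2)\quad\text{in law.}\]
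\end{theorem}

The proofs draw on several earlier ideas. Bounding a degree from below by the number of points in a Voronoi cell is already done in \cite{CT}. Such counts were studied for two Poisson processes by Foss and Zuyev \cite{FZ}. Flowers and the exponential rate $2^d$ for the volume of a large Poisson--Voronoi cell in $\R^d$ are classical \cite{HRS,HS}, and the exponent $(d-1)/(d+1)$ is familiar from random polytopes and cells with large inradius \cite{CS}. What we add is the control of the other neighbours in the tree, a two-term estimate that is valid at the boundary, and the comparison between the faces. Boundary effects in a different two-sample extreme value problem are analysed in \cite{HPY}. For the cost, we count components as in \cite{AB,CT} and use local Poisson approximation as in \cite{PY03}. The central limit theorem follows the martingale and stabilization strategy of \cite{KL,PY01}.

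\subsection*{Further questions and conjectures}
For $d\ge2$ we determine the order of the second term of $\Delta(T^n)$, but not its coefficient. We expect that the ratio in Theorem~\ref{thm:degree} converges when the maximizer in \eqref{eq:gamma} is unique in the limit, and that $\Delta(T^n)$ is tight around its median. For $d\ge5$ and small $\theta$, our description of $\gamma$ is only variational, and it would be interesting to know which codimension is optimal.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} contains the deterministic and probabilistic tools. Theorems~\ref{thm:degree}, \ref{thm:lln} and \ref{thm:clt} are proved in Sections~\ref{sec:degree}, \ref{sec:lln} and \ref{sec:clt}. Proposition~\ref{prop:gamma} is purely geometric and is proved in Appendix~\ref{app}.

\section{Notation and preliminary results}\label{sec:prelim}

We dilate space by $n^{1/d}$. The sample becomes a set $\xi^n=\{Z_1,\dots,Z_n\}$ of coloured points in $Q_n=[0,n^{1/d}]^d$, with the red points listed first, and its cost is
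\[ L_n=\Cost(\xi^n)=n^{p/d}\,\Cost(R^n,B^n).\]
We write $\xi^n_i=\xi^n\setminus\{Z_i\}$ and $\omega_d=|D(0,1)|$. Positive constants $c,C$ may change from line to line. They may depend on $d$, $p$, $\alpha_R$, the bounds on the densities and the order of a moment, but never on $n$, which is always assumed large. ``With high probability'' means with probability tending to $1$.

\subsection{Minimum spanning trees}
Let $\xi$ be a set of coloured points. For a red $x\in\xi$, let $\Vor(x)$ be its closed Voronoi cell with respect to the \emph{red} points, and similarly for blue. A finite set is in convex position if each of its points is an extreme point of its convex hull.

\begin{lemma}\label{lem:convex}
Let $\xi$ be finite, with both colours present and distinct red--blue distances, and let $x\in\xi$ be red. Every blue point in $\Vor(x)$ is adjacent to $x$ in the MST. The remaining neighbours of $x$ are in convex position.
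\end{lemma}
\begin{proof}
The shortest edge at any vertex belongs to the MST, which gives the first claim. Let $y\notin\Vor(x)$ be a neighbour of $x$, and take a red $z$ with $|y-z|<|y-x|$. Suppose that another neighbour $y'$ also satisfies $|y'-z|<|y'-x|$. Then the longest edge of the cycle $x,y,z,y'$ is $\{x,y\}$ or $\{x,y'\}$. This is impossible, since the MST never contains the longest edge of a cycle. Hence an open half-space contains $y$ and no other neighbour of $x$.
\end{proof}

Let $G_t(\xi)$ be the graph that joins points of opposite colours at distance at most $t$ (the AB geometric graph, see \cite{IY}), and let $\cc_t(\xi)$ be its number of components. If $\xi$ is finite and has both colours, Kruskal's algorithm shows that exactly $\cc_t(\xi)-1$ edges of the MST are longer than $t$. This gives the identity used in \cite{AB,CT},
\begin{equation}\label{eq:kruskal}
\Cost(\xi)=\int_0^\infty(\cc_t(\xi)-1)\,pt^{p-1}dt.
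\end{equation}
For a coloured point $z\notin\xi$, a \emph{$t$-neighbour} of $z$ is a point of $\xi\cap D(z,t)$ of the opposite colour. Let $N_t(z,\xi)$ be the number of components of $G_t(\xi)$ that contain a $t$-neighbour of $z$. Inserting $z$ changes $\cc_t$ by $1-N_t(z,\xi)$, so
\begin{equation}\label{eq:addone}
\Cost(\xi\cup\{z\})-\Cost(\xi)=\int_0^\infty(1-N_t(z,\xi))\,pt^{p-1}dt.
\end{equation}

For a finite $\xi\subseteq Q_n$ with both colours and $x\in Q_n$, let $\rho(x,\xi)$ be the infimum of the $s>0$ with the following property: for all $t\ge s$ and all $y\in Q_n\cap D(x,2t)$, the ball $D(y,t/4)$ contains points of both colours. Adding points to $\xi$ can only decrease $\rho$.

\begin{lemma}\label{lem:rho}
Let $\xi\subseteq Q_n$ be finite with both colours.
\begin{enumerate}[(i)]
\item If $t>\rho(x,\xi)$, then $\xi\cap D(x,2t)$ lies in a single component of $G_t(\xi)$, and $N_t(x,\xi)=1$ for a new point of either colour at $x$.
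\item For every $t>0$, $\cc_t(\xi)-1\le\#\{z\in\xi:\rho(z,\xi)\ge t\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Divide the segment between two points of $\xi\cap D(x,2t)$ into steps of length at most $t/2$. Choose a red and a blue point within $t/4$ of each division point, endpoints included. Chosen points that belong to the same or to consecutive division points are within distance $t$, so the two given points are connected. Taking $y=x$ in the definition of $\rho$ shows that $x$ has a $t$-neighbour.

(ii) Suppose that $G_t(\xi)$ is disconnected and let $S$ be a component. Choose $z\in S$ and $z'\in\xi\setminus S$, of any colours, with $|z-z'|$ minimal. If $\rho(z,\xi)<t$, then $|z-z'|>2t$ by (i). There is then a point of $\xi$ within $t/4$ of the point of the segment $[z,z']$ at distance $t$ from $z$. It belongs to $S$ by (i), and it is closer to $z'$ than $z$ is, a contradiction. So every component contains a point with $\rho\ge t$.
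\end{proof}

\subsection{Voronoi flowers}
We refer to \cite{Sch} for standard facts on convex sets. Let $h_K(u)=\max_{y\in K}y\cdot u$. Since $|z-y|<|y|$ means $|z|^2<2z\cdot y$,
\begin{equation}\label{eq:flower}
F(0,K)=\{2\tau u: |u|=1,\ 0<\tau<h_K(u)\}.
\end{equation}
Thus $F(x,K)$ is unchanged when $K$ is replaced by the convex hull of $K\cup\{x\}$, and it agrees with $\bigcup_{y\in K}D(y,|y-x|)$ up to a null set. If $x\in H_j$ and $K\subseteq H_j$, doubling the last $d-j$ coordinates of $y-x$ sends each $y\in K$ into $D(y,|y-x|)\cap H_j$. On the other hand, the flower of a ball centred at $x$ has twice its radius. Therefore
\begin{equation}\label{eq:kappa}
2^{d-j}\le\kappa_j\le2^d,\qquad 0\le j\le d.
\end{equation}

The next lemma provides an optimal cell, together with a part $W$ of its flower in which a point does little damage to the cell.

\begin{lemma}\label{lem:cell}
Let $d\ge2$ and $j<d$. For all large $v$, there are a compact convex set $K\subseteq H_j\cap D(0,Cv^{1/d})$, a point $x\in K$ and a measurable set $W\subseteq F(x,K)\cap H_j$ such that
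\[ |K|=v,\qquad |F(x,K)\cap H_j|=\kappa_jv,\qquad |W|\ge cv^{(d-1)/(d+1)},\]
and $|\{y\in K:|y-z|<|y-x|\}|\le1$ for every $z\in W$.
\end{lemma}
\begin{proof}
Take a minimizing sequence $(x_m,K_m)$ for $\kappa_j$ with $K_m$ convex, $x_m\in K_m$ and $|K_m|=1$. For $y\in K_m$ we have $|F(x_m,K_m)\cap H_j|\ge2^{-d}\omega_d|y-x_m|^d$. Hence the sets $K_m$ and their flowers have bounded diameters, and after translations that leave the ratio unchanged we may assume that $(x_m)$ is bounded. By Blaschke's selection theorem, a subsequence converges to some $(x,K)$ with $|K|=1$. Each point of $F(x,K)$ eventually belongs to $F(x_m,K_m)$, so $(x,K)$ is a minimizer by Fatou's lemma.

Let $h=h_{K-x}$. The set of unit vectors $u\in H_j$ with $h(u)>0$ has positive surface measure, because it is relatively open in $H_j\cap\{|u|=1\}$ and contains $e_d$ or $-e_d$. By Alexandrov's theorem, the convex function $h$ is twice differentiable almost everywhere. It is also homogeneous and Lipschitz. We can therefore find $\Lambda$ and a set $U$ of unit vectors in $H_j$, of positive surface measure, such that
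\[ h(u)\ge1/\Lambda,\qquad h(u+w)\le h(u)+\nabla h(u)\cdot w+\Lambda|w|^2\qquad(u\in U,\ w\in\R^d).\]
For small $\delta>0$ let $W=x+\{2\tau u:u\in U,\ h(u)-\delta<\tau<h(u)\}$. Then $|W|\ge c\delta$, and $W\subseteq F(x,K)\cap H_j$ by \eqref{eq:flower}.

Suppose that $x+y\in K$ is closer to $x+2\tau u\in W$ than to $x$. Then $h(u)-\delta<y\cdot u\le h(u)$. Together with $y\cdot(u+w)\le h(u+w)$, this gives $(y-\nabla h(u))\cdot w\le\delta+\Lambda|w|^2$. Optimizing over $|w|=\sqrt\delta$, we find $|y-\nabla h(u)|\le(1+\Lambda)\sqrt\delta$. The set of such $y$ thus has volume at most $C\delta^{(d+1)/2}$. Now take $\delta=(Cv)^{-2/(d+1)}$ and dilate everything by $v^{1/d}$.
\end{proof}

For the opposite bound we use Bronshtein's theorem \cite{Br}: if $d\ge2$ and $0<\eps<1$, the non-empty compact convex subsets of $D(0,1)$ have an $\eps$-net for the Hausdorff distance with at most $\exp(C\eps^{-(d-1)/2})$ elements.

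\begin{lemma}\label{lem:brackets}
Let $d\ge2$, $r\ge2$, $x\in\R^d$ and $s=r^{d(d-1)/(d+1)}$. There is a family of at most $e^{Cs}$ pairs $(K^-,K^+)$ of compact sets, each with $|K^+\setminus K^-|\le Cs$, such that every non-empty compact convex $K\subseteq D(x,r)$ satisfies $K^-\subseteq\operatorname{int}K$ and $K\subseteq K^+$ for some pair.
\end{lemma}
\begin{proof}
For $J$ in the $\eps$-net let $K^+=D(J,\eps)$ and $K^-=\{y:D(y,2\eps)\subseteq J\}$, which may be empty. If $K$ is within $\eps$ of $J$, both inclusions follow by comparing support functions. Convex subsets of $D(0,2)$ have bounded surface area, so $|K^+\setminus K^-|\le C\eps$ by the coarea formula. Take $\eps=r^{-2d/(d+1)}$, dilate by $r$ and translate.
\end{proof}

\subsection{Probabilistic estimates}

\begin{lemma}\label{lem:tail}
Let $\xi\subseteq\xi^n$ be given by a deterministic set of indices and contain at least a third of the points of each colour. Then, for all $x\in Q_n$ and $t>0$,
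\begin{equation}\label{eq:tail}
P(\rho(x,\xi)\ge t)\le Ce^{-ct^d}.
\end{equation}
Consequently, for every $i$ and $1\le q<\infty$,
\begin{equation}\label{eq:domination}
0\le\EE[\cc_t(\xi^n)-1]\le Cne^{-ct^d},\qquad \|1-N_t(Z_i,\xi^n_i)\|_q\le Ce^{-ct^d}.
\end{equation}
\end{lemma}
\begin{proof}
We may assume $t\ge1$ in \eqref{eq:tail}. For $u=2^mt$ with $m\ge-1$, fix a $(u/8)$-net of $Q_n\cap D(x,4u)$ with at most $C$ points. If $\rho(x,\xi)\ge t$, then $D(y,u/8)$ misses a colour for some $m$ and some $y$ in the corresponding net. This is impossible if $u/8\ge\operatorname{diam}Q_n$. Otherwise $|D(y,u/8)\cap Q_n|\ge cu^d$, and the event has probability at most $2e^{-cu^d}$. Summing over $y$ and $m$ gives \eqref{eq:tail}.

Condition on $Z_i$ and apply \eqref{eq:tail} to $\xi^n_i$. The first bound in \eqref{eq:domination} follows from Lemma~\ref{lem:rho}(ii). By Lemma~\ref{lem:rho}(i),
\[ |1-N_t(Z_i,\xi^n_i)|\le\big(1+\#(\xi^n_i\cap D(Z_i,t))\big)\,\mathbf 1\{\rho(Z_i,\xi^n_i)\ge t\}.\]
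The first factor has $L^{2q}$ norm at most $C(1+t^d)$, so the second bound follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:local}
Let $x\in(0,1)^d$ be a Lebesgue point of $f\in\{f_R,f_B\}$, and let $\ell>0$. Take $m_n$ independent points with density $f$, where $m_n/n\to\mu\ge0$, and apply the map $y\mapsto n^{1/d}(y-x)$. The resulting points in $D(0,\ell)$ converge in total variation to a Poisson process of intensity $\mu f(x)$ on that ball. For finitely many independent samples, the convergence is joint, with independent limits.
\end{lemma}
\begin{proof}
Each point falls in the ball with probability $O(1/n)$. By Poisson approximation of the binomial law, the process is within $O(1/n)$ in total variation of a Poisson process with intensity $(m_n/n)f(x+n^{-1/d}\,\cdot\,)$. This intensity converges to $\mu f(x)$ in $L^1(D(0,\ell))$.
\end{proof}

Let $\eta_{a,b}$ consist of independent red and blue Poisson processes on $\R^d$ with intensities $a,b>0$. We use the Mecke formula for such processes \cite[Chapter 4]{LP}. Given a coloured point $z$, a configuration $\xi$ and $\ell>2t$, let $E(t,\ell)$ be the following event: two distinct components of $G_t(\xi\cap D(z,\ell))$ each contain a $t$-neighbour of $z$ and a point outside $D(z,\ell-t)$. This event decreases with $\ell$, and
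\begin{equation}\label{eq:twoarm}
N_t(z,\xi)=N_t(z,\xi\cap D(z,\ell))\quad\text{unless $E(t,\ell)$ occurs.}
\end{equation}
The next lemma is a weak form of uniqueness of the infinite cluster, in the spirit of \cite{AKN}. We need it only for almost every $t$, which allows a short proof.

\begin{lemma}\label{lem:twoarm}
Let $\xi=\eta_{a,b}$ and let $z$ be the origin, with either colour. For almost every $t>0$, $P(E(t,\ell))\to0$ as $\ell\to\infty$.
\end{lemma}
\begin{proof}
Let $\pi_R(t),\pi_B(t)$ be the limits for the two colours, and put $\pi=a\pi_R+b\pi_B$. Let points arrive in time according to a space-time Poisson process, so that the configuration at time $s$ has the law of $\eta_{sa,sb}$. Consider the graph $G_1$ on the points present in $D(0,\ell)$, and count its components that meet the shell $S=D(0,\ell)\setminus D(0,\ell-1)$. This count starts at zero and is never negative.

An arrival in $S$ raises the count by at most one, and an arrival at $z\in D(0,\ell-1)$ cannot raise it. The latter lowers the count if $E(1,2\ell+1)$ holds for $z$ and the earlier points. Indeed, $D(0,\ell)\subseteq D(z,2\ell)$, so the two components in that event contain paths inside $D(0,\ell)$ from neighbours of $z$ to $S$. These paths lie in distinct components, which $z$ merges. By the Mecke formula and scaling, for every $s_0>0$,
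\[ |D(0,\ell-1)|\int_0^{s_0}\pi(s^{1/d})\,ds\le(a+b)s_0|S|.\]
Letting $\ell\to\infty$ shows that $\pi=0$ almost everywhere.
\end{proof}

\section{Proof of Theorem~\ref{thm:degree}}\label{sec:degree}

In this section the points are uniform. We write $\gamma_n=\gamma(d,\theta_n)$ and $s_n=(\log n)^{(d-1)/(d+1)}$. The theorem follows from the three lemmas below and the continuity of $\gamma(d,\cdot)$.

\begin{lemma}\label{lem:upper}
If $d\ge2$, then $\Delta(T^n)\le\gamma_n\log n+Cs_n$ with high probability.
\end{lemma}
\begin{proof}
Let $r=(C_0\log n)^{1/d}$. If $C_0$ is large, the first bound in \eqref{eq:domination} shows that, with high probability, no edge of the rescaled tree is longer than $r$. We bound the degrees of the red vertices; the blue ones are treated in the same way. Put $a=n_R/n$ and $b=n_B/n$.

Condition on $Z_1=x$, and let $j$ be the number of coordinates of $x$ within distance $2r$ of $\{0,n^{1/d}\}$. Inside $D(x,2r)$, the cube $Q_n$ agrees with a congruent copy of $H_j$. Hence
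\begin{equation}\label{eq:localflower}
|F(x,K)\cap Q_n|\ge\kappa_j|K|\quad\text{for every compact }K\subseteq Q_n\cap D(x,r).
\end{equation}
Let $V=\Vor(x)\cap Q_n\cap D(x,r)$. Let $\widehat\Delta$ be the number of blue points in $V$ plus the largest size of a set of blue points of $D(x,r)\setminus V$ in convex position. If no edge is longer than $r$, the degree of $x$ is at most $\widehat\Delta$, by Lemma~\ref{lem:convex}.

We apply Lemma~\ref{lem:brackets} twice. First, a set in convex position lies on the boundary of its convex hull, hence in some $K^+\setminus K^-$. So $\widehat\Delta$ is at most the number of blue points in $V\cup(K^+\setminus K^-)$ for some pair. For $\lambda\ge1$, the number $N$ of blue points in a fixed set $A$ satisfies $\EE\lambda^N\le e^{(\lambda-1)b|A|}$. Take $\lambda=\lambda_j:=1+\kappa_ja/b$ and sum over the pairs to get
\[ \EE\big[\lambda_j^{\widehat\Delta}\mid\text{red points}\big]\le e^{Cs_n}e^{\kappa_ja|V|}.\]

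Second, $V$ is convex, so $K^-\subseteq V\subseteq K^+$ for some pair. For that pair, $K^-\subseteq Q_n\cap D(x,r)$, the flower $F(x,K^-)$ contains no red point, and $|V|\le|K^-|+Cs_n$. For a fixed $K^-\subseteq Q_n\cap D(x,r)$, \eqref{eq:localflower} shows that the flower is free of red points with probability
\[ \big(1-|F(x,K^-)\cap Q_n|/n\big)^{n_R-1}\le e^{1-\kappa_ja|K^-|}.\]
Summing over the pairs gives $\EE[e^{\kappa_ja|V|}\mid Z_1=x]\le e^{Cs_n}$, and therefore
\[ \EE\big[\lambda_j^{\widehat\Delta}\mid Z_1=x\big]\le e^{Cs_n}.\]

Each value of $j$ has probability at most $Cr^jn^{-j/d}$, and $\lambda_j\ge1+\kappa_j\theta_n$. By Markov's inequality, the expected number of red vertices with $\widehat\Delta\ge k$ is at most
\begin{equation}\label{eq:firstmoment}
e^{Cs_n}\sum_{j=0}^dn^{1-j/d}(1+\kappa_j\theta_n)^{-k}.
\end{equation}
For $k=\gamma_n\log n+C_1s_n$, this is at most $(d+1)e^{Cs_n}(1+\theta_n)^{-C_1s_n}$, by \eqref{eq:gamma} and \eqref{eq:kappa}. It tends to zero if $C_1$ is large.
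\end{proof}

For the lower bound, requiring an empty flower would give only the leading term. The second term comes from allowing some red points in the set $W$ of Lemma~\ref{lem:cell}.

\begin{lemma}\label{lem:lower}
If $d\ge2$, then $\Delta(T^n)\ge\gamma_n\log n+cs_n$ with high probability.
\end{lemma}
\begin{proof}
By symmetry assume $n_R\le n_B$. Let $j<d$ attain the maximum defining $\gamma_n$, and let $k=\lceil\gamma_n\log n+c_1s_n\rceil$, with $c_1\in(0,1)$ to be chosen. By Lemma~\ref{lem:convex}, it suffices to find a red cell containing at least $k$ blue points.

We may work instead with independent Poisson processes on $Q_n$ of intensities $a=n_R/n+n^{-1/3}$ and $b=n_B/n-n^{-1/3}$. To see this, realize each process and the corresponding sample as initial segments of one i.i.d.\ sequence. With high probability, the sample is obtained from the Poisson configuration by adding blue points and deleting at most $2n^{2/3}$ red ones. These operations do not decrease the number of blue points in the cell of a surviving red point. By exchangeability, if some cell has at least $k$ blue points, the nucleus of a uniformly chosen such cell survives with probability $1-o(1)$.

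Put $\lambda=1+\kappa_ja/b$ and $v=k/(b+\kappa_ja)$, so that $v$ has order $\log n$. Take $x,K,W$ from Lemma~\ref{lem:cell}, and let $S=x+[0,1/v]^d$. For $x+w\in S$, set $F_w=F(x+w,K+w)\cap H_j$. Then $K+w\subseteq H_j$ and $W+w\subseteq F_w$. Since the flower has diameter at most $Cv^{1/d}$,
\[ |F_w|\le\kappa_jv+Cv^{(d-1)/d}/v\le\kappa_jv+1.\]
Given an integer $1\le m\le v/2$, consider the following event $\mathcal E$ for Poisson processes of intensities $a,b$ on $H_j$:
\begin{enumerate}[(a)]
\item $S$ contains exactly one red point, say $x+w$;
\item $F_w\setminus S$ contains exactly $m$ red points, all of them in $W+w$;
\item $(K+w)\cap\Vor(x+w)$ contains at least $k$ blue points.
\end{enumerate}
Under (a) and (b), only the $m$ points in (b) can remove a part of $K+w$ from the cell, and each removes volume at most $1$. The set in (c) then has volume at least $v-m$. Consequently,
\[ P(\mathcal E)\ge cv^{-d}\cdot e^{-a(\kappa_jv+1)}\frac{(a(|W|-1))^m}{m!}\cdot e^{-bv}\frac{(b(v-m))^k}{k!}.\]
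We have $(\kappa_ja+b)v=k$, $bv=k/\lambda$ and $(1-m/v)^k\ge e^{-2m(b+\kappa_ja)}$. Using also $|W|\ge cs_n$, $m!\le m^m$ and Stirling's formula for $k!$, we obtain
\[ P(\mathcal E)\ge(\log n)^{-C}\lambda^{-k}(c_2s_n/m)^m,\]
where $c_2>0$ does not depend on $c_1$. Choose $m=\lfloor c_2s_n/e\rfloor$, so that the last factor is at least $e^m$.

The event $\mathcal E$ depends only on the points in $H_j\cap D(0,Cv^{1/d})$. Translating in the last $d-j$ coordinates, we can place at least $cn^{1-j/d}/\log n$ disjoint copies of this region in $Q_n$. The corresponding events are independent. Since $\log\lambda=\log(1+\kappa_j\theta_n)+O(n^{-1/3})$, the choice of $j$ gives $n^{1-j/d}\lambda^{-k}\ge c\lambda^{-c_1s_n}$. The sum of the probabilities of these events is thus at least $(\log n)^{-C}\lambda^{-c_1s_n}e^m$. This diverges if $c_1$ is small, and then one of the events occurs with high probability.
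\end{proof}

\begin{lemma}
If $d=1$, then $\Delta(T^n)-\gamma_n(\log n+\log\log n)$ is tight.
\end{lemma}
\begin{proof}
At most two points of a line are in convex position. By Lemma~\ref{lem:convex}, $\Delta(T^n)$ is within $2$ of the largest number of points in a cell of the opposite colour.

Consider the red cells. After a random dilation, the red points are the first $n_R$ points $\tau_1<\tau_2<\cdots$ of a unit rate Poisson process, and the blue points are uniform on $[0,\tau_{n_R+1}]$. With high probability, the blue sample can be sandwiched between the restrictions to this interval of two Poisson processes, independent of $(\tau_i)$, with rates $\mu=n_B/n_R\pm n^{-1/3}$. For either process, the counts in the two end cells are tight. The length of any other cell is half the sum of two independent exponential variables. Its count is therefore a sum of two independent geometric variables, and the probability that it is at least $k\ge1$ is comparable to $k(1+2/\mu)^{-k}$. Counts in cells whose indices have the same parity are independent. Hence the largest count differs from
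\[ \frac{\log n+\log\log n}{\log(1+2n_R/n_B)}\]
by a tight sequence. Exchange the colours, take the larger of the two values and recall that $\kappa_0=2$.
\end{proof}

\begin{remark}
The term $j=0$ of \eqref{eq:firstmoment} controls all vertices at distance more than $2r$ from $\partial Q_n$. Suppose that $\gamma(d,\theta)>1/\log(1+2^d\theta)$ for $\theta=\lim_n\theta_n$. Then, with high probability, every vertex of maximum degree lies within $C(\log n/n)^{1/d}$ of the boundary of $[0,1]^d$.
\end{remark}

\section{Proof of Theorem~\ref{thm:lln}}\label{sec:lln}

We first find the limit of the expected cost and then prove concentration.

\begin{proposition}\label{prop:mean}
For every $p>0$, $\EE L_n/n$ converges to $\int\beta_p(\alpha_Rf_R,\alpha_Bf_B)\,dx$, and this integral is finite and positive.
\end{proposition}
\begin{proof}
Let $g_t(z,\xi)$ be the reciprocal of the size of the component of $z$ in $G_t(\xi\cup\{z\})$, with $1/\infty=0$. Then $\cc_t(\xi^n)=\sum_ig_t(Z_i,\xi^n_i)$. The function $g_t\mathbf 1\{g_t\ge1/m\}$ is within $1/m$ of $g_t$ and depends only on the points in $D(z,mt)$. Condition on $Z_i$, apply Lemma~\ref{lem:local} and then let $m\to\infty$. This gives
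\begin{equation}\label{eq:clusters}
\lim_{n\to\infty}\frac{\EE\,\cc_t(\xi^n)}n=\int_{[0,1]^d}\chi_t(\alpha_Rf_R(x),\alpha_Bf_B(x))\,dx,
\end{equation}
where $\chi_t(a,b)=a\,\EE g_t(0_R,\eta_{a,b})+b\,\EE g_t(0_B,\eta_{a,b})$, and $0_R,0_B$ denote a red and a blue point at the origin.

A finite connected set is a component exactly when no other red point is within $t$ of its blue points, and vice versa. By the Mecke formula and scaling, the probability that the component of $0_R$ has $k_R\ge1$ red and $k_B$ blue points is
\[ \frac{a^{k_R-1}b^{k_B}}{(k_R-1)!\,k_B!}\,t^{d(k-1)}\int_{\Theta(k_R,k_B)}e^{-t^d\Phi_{a,b}},\qquad k=k_R+k_B.\]
Multiply by $a/k$, add the corresponding term for $0_B$ and sum, to get
\[ \chi_t(a,b)=\sum_{k=k_R+k_B\ge1}\frac{a^{k_R}b^{k_B}}{k_R!\,k_B!}\,t^{d(k-1)}\int_{\Theta(k_R,k_B)}e^{-t^d\Phi_{a,b}}.\]
Since
\[ \int_0^\infty t^{d(k-1)}e^{-t^d\Phi}\,pt^{p-1}dt=\frac pd\,\Gamma\Big(k-1+\frac pd\Big)\Phi^{-(k-1+p/d)},\]
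Tonelli's theorem yields $\int_0^\infty\chi_t(a,b)\,pt^{p-1}dt=\beta_p(a,b)$.

By \eqref{eq:domination}, $\EE[\cc_t(\xi^n)-1]/n$ is dominated by $Ce^{-ct^d}$, which is integrable against $pt^{p-1}dt$ for every $p>0$. Convergence and finiteness now follow from \eqref{eq:kruskal}, \eqref{eq:clusters} and dominated convergence. The terms with $k=1$ in \eqref{eq:beta} give positivity.
\end{proof}

\begin{remark}
The same proof applies to a single colour, with all pairs of points allowed as edges. For uniform points and every $p>0$, the classical MST constant therefore equals
\[ \frac pd\sum_{k\ge1}\frac{\Gamma(k-1+p/d)}{k!}\int|D(\{0,x_2,\dots,x_k\},1)|^{-(k-1+p/d)}\,dx_2\cdots dx_k,\]
where the integral is over configurations connected by edges of length at most $1$. This extends the series of \cite{AB} to $p\ge d$, as asked in \cite{CT}.
\end{remark}

Let $\EE_i$ denote conditional expectation given $Z_1,\dots,Z_i$, and set
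\[ A_i=\Cost(\xi^n)-\Cost(\xi^n_i),\qquad M_i=\EE_iL_n-\EE_{i-1}L_n.\]
Since $\Cost(\xi^n_i)$ does not depend on $Z_i$, we have $M_i=\EE_iA_i-\EE_{i-1}A_i$. By \eqref{eq:addone}, \eqref{eq:domination} and Minkowski's inequality,
\begin{equation}\label{eq:moments}
\|M_i\|_q\le2\|A_i\|_q\le C\qquad\text{for every }1\le q<\infty.
\end{equation}
For $q\ge2$, Burkholder's inequality gives
\[ \|L_n-\EE L_n\|_q\le C\Big(\sum_{i=1}^n\|M_i\|_q^2\Big)^{1/2}\le C\sqrt n.\]
In particular, $P(|L_n-\EE L_n|>\eps n)\le C\eps^{-4}n^{-2}$, which is summable. Together with Proposition~\ref{prop:mean}, this proves Theorem~\ref{thm:lln}.

\section{Proof of Theorem~\ref{thm:clt}}\label{sec:clt}

We keep the notation $A_i$, $M_i$. Call a measurable function $\phi(z,\xi)$ \emph{local} if it is bounded and, for some $\ell$, depends only on the colour of $z$ and on $(\xi-z)\cap D(0,\ell)$. We write $\phi_i=\phi(Z_i,\xi^n_i)$.

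\begin{lemma}\label{lem:approx}
For every $\eps>0$ there is a local function $\phi$, independent of $n$, such that $\max_i\|A_i-\phi_i\|_2\le\eps$ for all large $n$.
\end{lemma}
\begin{proof}
By exchangeability within each colour, it suffices to consider $i=1$ and $i=n$. For $\ell>2\tau$, let
\[ A_i'=\int_0^\tau\big(1-N_t(Z_i,\xi^n_i\cap D(Z_i,\ell))\big)\,pt^{p-1}dt.\]
For $t\le\tau$, both counts in \eqref{eq:twoarm} are at most $\#(\xi^n_i\cap D(Z_i,\tau))$, whose $L^4$ norm is bounded by a constant $C_\tau$. Let $E_i(t,\ell)$ be the event $E(t,\ell)$ for $(Z_i,\xi^n_i)$. Then \eqref{eq:domination} and \eqref{eq:twoarm} give
\[ \|A_i-A_i'\|_2\le C\int_\tau^\infty e^{-ct^d}pt^{p-1}dt+C_\tau\int_0^\tau P(E_i(t,\ell))^{1/4}pt^{p-1}dt.\]
Choose $\tau$ so that the first term is at most $\eps/3$. By Lemma~\ref{lem:local}, $P(E_i(t,\ell))$ converges as $n\to\infty$ to an average over $x$ of the probability of $E(t,\ell)$ for $\eta_{\alpha_Rf_R(x),\alpha_Bf_B(x)}$. By Lemma~\ref{lem:twoarm} and Fubini's theorem, this average tends to zero as $\ell\to\infty$, for almost every $t$. By dominated convergence, we can fix $\ell$ so that the second term is at most $\eps/3$ for large $n$. Finally, $A_i'$ is bounded in $L^4$, so truncating its values at a large fixed level costs at most $\eps/3$ in $L^2$.
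\end{proof}

\begin{lemma}\label{lem:nondeg}
There is $c>0$ such that $\Var A_i\ge c$ for every blue index $i$ and all large $n$.
\end{lemma}
\begin{proof}
Condition on $Z_i=x$; the estimates below are uniform in $x$. With probability at least $c$, there is a red point within $4^{-1/p}$ of $x$. Attaching $x$ to it shows that $A_i\le1/4$. It remains to prove that $A_i\ge1/2$ with probability bounded below.

Let $\xi'\subseteq\xi^n_i$ consist of all the red points and $\lfloor n_B/2\rfloor$ blue ones. The ball $D(x,1)$ contains no red point with probability at least some $c_0>0$. By \eqref{eq:tail} and Markov's inequality, there are constants $m_1,m_2\ge1$ such that, with probability at least $c_0/2$, this ball contains no red point, $\rho(x,\xi')\le m_1$, and $D(x,m_1)$ contains at most $m_2$ red points. Independently, for fixed $\delta\in(0,1)$, some blue point $y\in\xi^n_i\setminus\xi'$ lies in $D(x,\delta)$ with probability at least $c\delta^d$.

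Suppose that all this happens, and write $N_t=N_t(x,\xi^n_i)$. Then $N_t=0$ for $t\le1$ and $N_t=1$ for $t>m_1$. In between, all red points of $D(x,t-\delta)$ are adjacent to $y$ in $G_t$, so
\[ N_t\le1+\#\{z\text{ red}:t-\delta<|z-x|\le t\}.\]
By \eqref{eq:addone}, $A_i\ge1-m_2\max_{1\le s\le m_1}((s+\delta)^p-s^p)$. This is at least $1/2$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Fix $\eps\in(0,1)$ and take $\phi$ and $\ell$ from Lemma~\ref{lem:approx}. Constants $C_\phi$ may depend on $\phi$. Put
\[ U_i=\EE_i\phi_i-\EE\phi_i,\qquad S_n=\sum_{i=1}^nU_i^2.\]

\emph{Step 1: replacing $M_i$ by $U_i$.} The variable $U_i$ is a bounded function of $Z_1,\dots,Z_i$. For $k<i$, it does not change if $Z_k$ is moved between two positions outside $D(Z_i,\ell)$. Integrating over $Z_i$, we see that moving one point changes $\EE_{i-1}\phi_i$ by at most $C_\phi/n$. By the Efron--Stein inequality, $\Var(\EE_{i-1}\phi_i)\le C_\phi/n$. Since $\EE_i-\EE_{i-1}$ is an orthogonal projection in $L^2$,
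\begin{equation}\label{eq:MU}
\|M_i-U_i\|_2\le\eps+C_\phi n^{-1/2}.
\end{equation}
Resampling $Z_k$ affects only the term $i=k$ of $S_n$ and the terms for which $Z_i$ is within $\ell$ of the old or new position. The number of these terms is bounded in $L^2$, so the Efron--Stein inequality also gives $\Var S_n\le C_\phi n$. Combining this with \eqref{eq:moments} and \eqref{eq:MU}, we get
\begin{equation}\label{eq:squares}
\limsup_{n\to\infty}\ \EE\Big|\frac1n\sum_{i=1}^nM_i^2-\frac{\EE S_n}n\Big|\le C\eps,
\end{equation}
with $C$ independent of $\eps$ and $\phi$.

\emph{Step 2: convergence.} Let $i=\lceil sn\rceil$ with $s\in(0,1)\setminus\{\alpha_R\}$, so that the colour of $Z_i$ is eventually constant. We have
\[ \EE U_i^2=\EE[\phi(Z_i,\xi^n_i)\,\phi(Z_i,\widetilde\xi^n_i)]-(\EE\phi_i)^2,\]
where $\widetilde\xi^n_i$ is obtained from $\xi^n_i$ by resampling $Z_{i+1},\dots,Z_n$. Given $Z_i$, these expectations involve at most six independent samples, whose sizes divided by $n$ converge. By Lemma~\ref{lem:local}, $\EE U_{\lceil sn\rceil}^2$ converges. Hence so does $\EE S_n/n=\int_0^1\EE U_{\lceil sn\rceil}^2\,ds$.

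Now $\Var L_n=\sum_i\EE M_i^2$, and $\eps$ in \eqref{eq:squares} is arbitrary. It follows that $\Var L_n/n$ has a finite limit $\sigma^2$ and that $n^{-1}\sum_iM_i^2\to\sigma^2$ in $L^1$. Moreover, $n^{-1}\EE\max_iM_i^2\le Cn^{-1/2}$, by \eqref{eq:moments} with $q=4$. McLeish's theorem \cite{McL} states that the row sums of a martingale difference array converge in law to $\mathcal N(0,\sigma^2)$, provided that the largest term tends to zero in $L^2$ and the sum of squares tends to $\sigma^2$ in probability. Thus $(L_n-\EE L_n)/\sqrt n$ converges in law to $\mathcal N(0,\sigma^2)$.

\emph{Step 3: positivity.} By Lemma~\ref{lem:nondeg}, we may choose $\eps$ so that $(\Var A_i)^{1/2}\ge4\eps$ for all blue $i$. Let $i\ge(1-\delta)n$, with $0<\delta<\alpha_B$. The variables $\phi_i$ and $\phi(Z_i,\{Z_1,\dots,Z_{i-1}\})$ differ with probability at most $C_\phi\delta$. As conditional expectation is the best approximation in $L^2$, we have $\|\phi_i-\EE_i\phi_i\|_2\le C_\phi\sqrt\delta\le\eps$ for small $\delta$. Hence $\|U_i\|_2\ge2\eps$, and \eqref{eq:MU} gives $\|M_i\|_2\ge\eps-C_\phi n^{-1/2}$. Summing the squares over these indices, we conclude that $\sigma^2\ge\delta\eps^2>0$.
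\end{proof}

\appendix
\section{The value of $\gamma$}\label{app}

We prove Proposition~\ref{prop:gamma}. By \eqref{eq:kappa}, the term $j=0$ in \eqref{eq:gamma} equals $1/\log(1+2^d\theta)$. It is the largest term when $\theta=1$, since
\[ (1+2^d)^{1-j/d}\le1+2^{d-j}\le1+\kappa_j.\]
By concavity of the logarithm, it is the largest term for every $\theta$ provided that
\begin{equation}\label{eq:criterion}
\kappa_j\ge2^d(1-j/d)\qquad\text{for }1\le j<d.
\end{equation}
Conversely, if \eqref{eq:criterion} fails for some $j$, the $j$-th term is strictly larger for all small $\theta$. So we must prove \eqref{eq:criterion} for $d\le4$ and disprove it for $d\ge5$.

\subsection{Dimensions $d\le4$}
For $d\le2$, \eqref{eq:criterion} follows from \eqref{eq:kappa}. For $d=3,4$, we replace the linear map used in \eqref{eq:kappa} by better ones.

\begin{definition}
A \emph{$(d,j,\kappa)$-map} is an injective Lipschitz map $T:\R^d\to\R^d$ whose Jacobian is at least $\kappa$ almost everywhere, and such that $|Ty-y|\le|y|$ and $(Ty)_i\ge y_i$ for all $y$ and all $i\le j$.
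\end{definition}

Such a map shows that $\kappa_j\ge\kappa$ in dimension $d$. Indeed, $y\mapsto x+T(y-x)$ sends each $y\in K\subseteq H_j$ into $D(y,|y-x|)\cap H_j$, and the image of $K$ has volume at least $\kappa|K|$. After reordering the coordinates, the product of a $(d,j,\kappa)$-map and a $(d',j',\kappa')$-map is a $(d+d',j+j',\kappa\kappa')$-map.

\begin{lemma}\label{lem:map}
Let $d\ge2$ and $\pi/2<\psi_0<3\pi/4$. Let $g$ be smooth and non-decreasing on $[0,\psi_0]$, with $g(0)=0$. Assume that $\cos\psi+g(\psi)\sin\psi\ge0$ on this interval, with equality at $\psi_0$. Put $\nu=2/(1-g(\psi_0)^2)$. If
\[ \nu^{d-1}\ge\kappa\qquad\text{and}\qquad J:=(1+g\cot\psi)^{d-2}(1+g^2+g')\le2^d/\kappa\quad\text{on }(0,\psi_0),\]
then there is a $(d,1,\kappa)$-map.
\end{lemma}
\begin{proof}
Let $\delta(\psi)=\arctan g(\psi)$, so that $\delta(\psi_0)=\psi_0-\pi/2$. The angle $\psi+\delta(\psi)$ increases from $0$ to $\varphi_0=2\psi_0-\pi/2\in(\pi/2,\pi)$. Write $y=r(\cos\varphi\,e_1+\sin\varphi\,e)$, where $e\perp e_1$ is a unit vector and $0\le\varphi\le\pi$.

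If $\varphi\le\varphi_0$, solve $\varphi=\psi+\delta(\psi)$ for $\psi$ and set
\[ Ty=2r\cos\delta\,(\cos\psi\,e_1+\sin\psi\,e)=y+r\big(\cos(\psi-\delta)\,e_1+\sin(\psi-\delta)\,e\big).\]
The displacement has length $r$, and its first coordinate is $r\cos\delta\,(\cos\psi+g\sin\psi)\ge0$. In spherical coordinates, the Jacobian is
\[ \frac{(2\cos\delta)^d}{1+\delta'}\Big(\frac{\sin\psi}{\sin\varphi}\Big)^{d-2}=\frac{2^d}J,\]
because $\sin\varphi/\sin\psi=\cos\delta\,(1+g\cot\psi)$ and $1+\delta'=\cos^2\delta\,(1+g^2+g')$.

If $\varphi\ge\varphi_0$, set $Ty=y+r(\sin\varphi/\sin\varphi_0)\,e$. The displacement is orthogonal to $e_1$ and has length at most $r$. Since $\sin\varphi_0=\cos(2\delta(\psi_0))$, this map multiplies the last $d-1$ coordinates by $1+1/\sin\varphi_0=\nu$, so its Jacobian is $\nu^{d-1}$.

The two definitions agree for $\varphi=\varphi_0$. They map their domains bijectively onto the cones of points at angle at most $\psi_0$ and at least $\psi_0$ from $e_1$, respectively. So $T$ is injective, and it is Lipschitz because it is continuous and Lipschitz on each piece.
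\end{proof}

\begin{lemma}\label{lem:twomaps}
There exist a $(2,1,2\sqrt2)$-map and a $(4,1,12)$-map.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:map}, taking for $\psi_0$ the first zero of $\cos\psi+g\sin\psi$.

For $d=2$, let $g(\psi)=\mu\tanh(\mu\psi)$ with $\mu=0.64$. Then $J=1+\mu^2<\sqrt2$. Since $0<g<1$ for $\psi>0$, we have $\pi/2<\psi_0<3\pi/4$. From $g(\psi_0)>g(\pi/2)>0.48$ we get $\psi_0=\pi/2+\arctan g(\psi_0)>2$. Hence $g(\psi_0)>g(2)>0.545$, which gives $\nu>2.84>2\sqrt2$.

For $d=4$, let $g(\psi)=0.18\sin\psi/(0.8+\cos\psi)$. Then $\cos\psi_0$ is the larger root of $41w^2+40w+9$, so $-0.36<\cos\psi_0<-0.35$. The function $g$ is increasing on $[0,\psi_0]$. Moreover, $g(\psi_0)^2=\cot^2\psi_0>0.139$, so $\nu>2.3$ and $\nu^3>12$. It remains to check that $J\le4/3$. The variable $u=\cos\psi/(0.8+\cos\psi)$ stays in $[-1,5/9]$, and we have exactly
\begin{align*}
J&=(1+0.18u)^2\Big(1+0.18u+0.2124\Big(\frac{(1-u)^2}{0.64}-u^2\Big)\Big)\\
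&=1.331875-0.004275u-0.01152225u^2+0.0273375u^3+0.00387099u^4.
\end{align*}
On $[-1,0]$, the last two terms have non-positive sum, and the linear and quadratic terms add up to less than $0.0004$. On $[0,5/9]$, the last three terms add up to at most $0.005u^2\le0.004275u$. In both cases $J<1.3323<4/3$.
\end{proof}

We also need three elementary maps. On $\R$, the identity is a $(1,1,1)$-map and $y\mapsto2y$ is a $(1,0,2)$-map. On $\R^2$, adding $|y_1-y_2|/\sqrt2$ to the larger coordinate is a $(2,2,1+1/\sqrt2)$-map. Lemma~\ref{lem:twomaps}, together with the products of its planar map with these three maps and with itself, gives
\begin{align*}
d=3:&\quad \kappa_1\ge4\sqrt2>16/3,\qquad\kappa_2\ge2\sqrt2>8/3,\\
d=4:&\quad \kappa_1\ge12,\qquad\kappa_2\ge(2\sqrt2)^2=8,\qquad\kappa_3\ge2\sqrt2+2>4.
\end{align*}
These are the inequalities \eqref{eq:criterion}.

\subsection{Dimensions $d\ge5$}
We show that $\kappa_1<2^d(1-1/d)$. We take $x=0$ and replace $H_1$ by a translate $H=\{y_1\ge-\tau\}$ with $\tau>0$.

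For $d\ge6$, let $\tau=(d-1)^{-1/2}$ and $K=D(0,1)\cap H$, so that $F(0,K)\subseteq D(0,2)$. Put $\mu=\tau\omega_{d-1}/\omega_d$. Slicing parallel to $\partial H$ and using $1-(d-1)t^2/2\le(1-t^2)^{(d-1)/2}\le1$, we find
\[ \frac{|K|}{\omega_d}\ge\frac12+\frac{5\mu}6,\qquad\frac{|F(0,K)\cap H|}{2^d\omega_d}\le\frac12+\frac\mu2.\]
Thus $2^{-d}\kappa_1\le(3+3\mu)/(3+5\mu)$, which is less than $1-1/d$ if $\mu(2d-5)>3$. Log-convexity of $\Gamma$ gives $\omega_{d-1}/\omega_d\ge\sqrt{d/(2\pi)}$. Hence $\mu>0.43$ for $d=6$ and $\mu>0.39$ for $d\ge7$, which suffices in both cases.

For $d=5$, let $\tau=5/8$ and $K=D(-e_1/8,1)\cap H$. Then
\[ \frac{|K|}{\omega_5}=\frac{15}{16}\int_{-1/2}^1(1-t^2)^2dt=\frac{459}{512}>0.89.\]
For a uniform unit vector $u$, the variable $w=-u_1$ has density $\frac34(1-w^2)$. By \eqref{eq:flower}, the radial function of $F(0,K)\cap H$ is at most $2(1+w/8)$, and it is at most $5/(8w)$ when $w>0$. Therefore
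\begin{align*}
\frac{|F(0,K)\cap H|}{2^5\omega_5}&\le\frac34\int_{-1}^{0.3}(1-w^2)\Big(1+\frac w8\Big)^5dw+\frac34\int_{0.3}^1(1-w^2)\Big(\frac5{16w}\Big)^5dw\\
&<0.637+0.058<0.7.
\end{align*}
So $2^{-5}\kappa_1<0.7/0.89<4/5$. This completes the proof of Proposition~\ref{prop:gamma}.

\begin{thebibliography}{99}

\bibitem{AKN} M. Aizenman, H. Kesten and C. M. Newman, Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation, \emph{Comm. Math. Phys.} 111 (1987), 505--531.

\bibitem{AS} D. Aldous and J. M. Steele, Asymptotics for Euclidean minimal spanning trees on random points, \emph{Probab. Theory Related Fields} 92 (1992), 247--258.

\bibitem{Al} K. S. Alexander, The RSW theorem for continuum percolation and the CLT for Euclidean minimal spanning trees, \emph{Ann. Appl. Probab.} 6 (1996), 466--494.

\bibitem{AB} F. Avram and D. Bertsimas, The minimum spanning tree constant in geometrical probability and under the independent model: a unified approach, \emph{Ann. Appl. Probab.} 2 (1992), 113--130.

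\bibitem{BB} F. Barthe and C. Bordenave, Combinatorial optimization over two random point sets, in \emph{S\'eminaire de Probabilit\'es XLV}, Springer, 2013, 483--535.

\bibitem{Br} E. M. Bronshtein, $\varepsilon$-entropy of convex sets and functions, \emph{Siberian Math. J.} 17 (1976), 393--398.

\bibitem{CS} P. Calka and T. Schreiber, Limit theorems for the typical Poisson--Voronoi cell and the Crofton cell with a large inradius, \emph{Ann. Probab.} 33 (2005), 1625--1642.

\bibitem{CT} M. Correddu and D. Trevisan, On minimum spanning trees for random Euclidean bipartite graphs, arXiv:2107.08452 (2021); \emph{Combin. Probab. Comput.}, published online in 2023.

\bibitem{DMT} M. D'Achille, F. Mattesini and D. Trevisan, Concentration for random Euclidean combinatorial optimization, arXiv:2602.21851 (2026).

\bibitem{FZ} S. G. Foss and S. A. Zuyev, On a Voronoi aggregative process related to a bivariate Poisson process, \emph{Adv. in Appl. Probab.} 28 (1996), 965--981.

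\bibitem{Fr} A. M. Frieze, On the value of a random minimum spanning tree problem, \emph{Discrete Appl. Math.} 10 (1985), 47--56.

\bibitem{FM} A. M. Frieze and C. J. H. McDiarmid, On random minimum length spanning trees, \emph{Combinatorica} 9 (1989), 363--374.

\bibitem{GT} M. Goldman and D. Trevisan, Optimal transport methods for combinatorial optimization over two random point sets, \emph{Probab. Theory Related Fields} 188 (2024), 1315--1384.

\bibitem{HPY} F. Higgs, M. D. Penrose and X. Yang, Covering one point process with another, arXiv:2401.03832 (2024).

\bibitem{HRS} D. Hug, M. Reitzner and R. Schneider, Large Poisson--Voronoi cells and Crofton cells, \emph{Adv. in Appl. Probab.} 36 (2004), 667--690.

\bibitem{HS} D. Hug and R. Schneider, Asymptotic shapes of large cells in random tessellations, \emph{Geom. Funct. Anal.} 17 (2007), 156--191.

\bibitem{IY} S. K. Iyer and D. Yogeshwaran, Percolation and connectivity in AB random geometric graphs, \emph{Adv. in Appl. Probab.} 44 (2012), 21--41.

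\bibitem{KL} H. Kesten and S. Lee, The central limit theorem for weighted minimal spanning trees on random points, \emph{Ann. Appl. Probab.} 6 (1996), 495--527.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem{McL} D. L. McLeish, Dependent central limit theorems and invariance principles, \emph{Ann. Probab.} 2 (1974), 620--628.

\bibitem{PY01} M. D. Penrose and J. E. Yukich, Central limit theorems for some graphs in computational geometry, \emph{Ann. Appl. Probab.} 11 (2001), 1005--1041.

\bibitem{PY03} M. D. Penrose and J. E. Yukich, Weak laws of large numbers in geometric probability, \emph{Ann. Appl. Probab.} 13 (2003), 277--303.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{St} J. M. Steele, Growth rates of Euclidean minimal spanning trees with power weighted edges, \emph{Ann. Probab.} 16 (1988), 1767--1787.

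\bibitem{Yu} J. E. Yukich, Asymptotics for weighted minimal spanning trees on random points, \emph{Stochastic Process. Appl.} 85 (2000), 123--138.

\end{thebibliography}

\end{document}
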